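# Good reduction of Kummer surfaces modulo 2 over a normal base

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide when the Kummer surface of a relative abelian surface extends to a smooth family over an excellent normal henselian local ring of residue characteristic 2. The ring may have any dimension and any characteristic, and supersingular fibres are allowed. For non-supersingular reduction, the criteria of Lazda and Skorobogatov persist. At a supersingular point there is a further obstruction, which no finite cover removes: the ideal cut out by the 2-torsion sections of the surface and of its dual must be principal.

## 1. Introduction

The Kummer surface $\operatorname{Kum}(A)$ of an abelian surface $A$ is the minimal resolution of $A/\iota$, where $\iota=-1$. Over an algebraically closed field it is a K3 surface, unless $A$ is supersingular of characteristic 2 [Kat78]. The construction works in families as long as 2 is invertible on the base. This paper concerns the case where it is not.

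The problem has mostly been studied over a discrete valuation ring of characteristic $(0,2)$ with perfect residue field. For non-supersingular reduction, Lazda and Skorobogatov [LS23] characterised good reduction of $\operatorname{Kum}(A)$ in terms of $A[2]$, and Zhao [Zha26] treated quotients by other cyclic groups. For supersingular reduction, Matsumoto [Mat23] proved that $\operatorname{Kum}(A)$ has potentially good reduction. Constructions of Kummer families in residue characteristic 2 have also been developed by Bergqvist [Ber23] and Schröer [Sch25]. Our aim is a necessary and sufficient criterion with no restriction on the dimension, characteristic or residue field of the base, or on the reduction type.

Let $R$ be an excellent normal henselian local domain, with fraction field $F\neq R$ and residue field $k$ of characteristic 2. Let $\mathcal A/R$ be an abelian scheme of relative dimension 2, with generic fibre $A$ and geometric closed fibre $A_0$. We assume that $X=\operatorname{Kum}(A)$ is a (smooth) K3 surface over $F$. This is automatic in characteristic 0. In characteristic 2 it holds after a finite extension of $F$ whenever $A$ is not supersingular. We say that $X$ has *good reduction over $R$* if it has a *smooth model*, that is, a smooth proper algebraic space over $R$ with generic fibre $X$.

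Put $\Gamma=\operatorname{Aut}(\bar F/F)$ and $B=A\times A^\vee$, and let $R^+$ be the integral closure of $R$ in $\bar F$. Each point of $B[2](\bar F)$ extends to an $R^+$-section of $\mathcal A\times\mathcal A^\vee$. Let
$$I\subset R^+$$
be the ideal of the closed subscheme on which all these sections vanish. It is finitely generated and non-zero. It is the unit ideal exactly when $A_0$ is not supersingular.

Write $\omega(-)$ for the module of global relative 2-forms, and identify $\omega(X)$ with $\omega(A)$ by pullback.

**Theorem 1.**

1. *The surface $X$ has good reduction over the normalisation of $R$ in some finite extension of $F$ if and only if $I$ is principal.*
2. *It has good reduction over a finite étale extension of $R$ if and only if $I$ is principal and the $\Gamma$-module $B[2](\bar F)$ is unramified.*
3. *Every smooth model $\mathcal X/R$ satisfies $R^+\omega(\mathcal X)=I\,\omega(\mathcal A)$.*

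If $R$ is a discrete valuation ring, then $I$ is always principal. Thus Matsumoto's theorem also holds in equal characteristic 2. In dimension two it fails, even when $R$ is regular and $X$ has a smooth projective model over the punctured spectrum (Example 5.2).

Suppose that the conditions in part (2) hold. The geometric Néron–Severi lattice of the closed fibre of a smooth model then gives a $\Gamma$-stable lattice $\Lambda\subset \mathrm H^2(X)$, independent of the model. A *root* is a vector of square $-2$, and its *trace* is the sum of its $\Gamma$-orbit.

**Theorem 2.** *The surface $X$ has good reduction over $R$ if and only if $I$ is principal, $B[2](\bar F)$ is unramified, and no root of $\Lambda$ has trace zero.*

In the non-supersingular case this takes the following form. It contains [LS23, Theorems 1–3].

**Theorem 3.**

1. *If $A_0$ is ordinary, then $X$ has good reduction over $R$ if and only if the surjection of $\Gamma$-modules $A[2](\bar F)\to A_0[2](\bar k)$ splits.*
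2. *If $A_0$ has 2-rank one, then $X$ has good reduction over $R$ if and only if $\Gamma$ acts trivially on $B[2](\bar F)$.*

*In both cases, good reduction implies the existence of a smooth projective model.*

Theorem 1 also identifies the universal normal base over which the Kummer construction can be carried out.

**Corollary 4.** *Let $\mathcal A$ be an abelian surface over an excellent normal integral noetherian scheme $S$ with function field $F$. Suppose that $X$ is a K3 surface and that all points of $B[2](\bar F)$ are $F$-rational. Let $D\subset S$ be their common zero scheme. Let $T\to S$ be dominant, with $T$ excellent, normal and integral.*

*Then $X$ has smooth models étale locally on $T$ if and only if $T\to S$ factors through the blowup of $D$. If $D$ is empty, then $X$ has a smooth projective model over $S$.*

In the supersingular case we leave the last condition of Theorem 2 in terms of $\Lambda$. It holds, for instance, when the 6-torsion of $B$ is rational (Remark 5.1). We also do not claim that the local models in Corollary 4 glue along $D$.

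The heart of the proof is Theorem 1(3) for a discrete valuation ring. In Section 3 we redo the weighted blowups of [Mat23], keeping track of the 2-form and the torsion points. This gives one inclusion. Equality follows by comparing $A$ with $A^\vee$, whose Kummer surfaces are geometrically isomorphic (see [HLOY03]). In Section 4 we show that the moduli map of $X$ has no indeterminacy when $I$ is principal. This uses a positivity property of the Hodge bundle, in the spirit of [Ogu79] and [Mau14]. The root condition in Theorem 2 is a form of the Weyl group obstruction of [CLL19].

### Notation and conventions

We write $\mathrm H^2$ for geometric étale cohomology with coefficients in $\mathbb Z_\ell(1)$, where $\ell$ is invertible on the base. A *chamber* of a hyperbolic lattice is a component of the positive cone with the root hyperplanes removed.

The letter $\mathcal O$ always denotes a complete discrete valuation ring with algebraically closed residue field, maximal ideal $\mathfrak m$ and fraction field $K$. A *test ring* for $R$ is such a ring together with an injective local homomorphism $R\to\mathcal O$. A normal noetherian local domain other than a field is the intersection of the discrete valuation rings of its fraction field that dominate it. Each of these embeds in a test ring.

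## 2. Smooth models over a discrete valuation ring

We use the following facts from [LM18, §§4–5] and [CLL19, §7]. For equal characteristic, see [CLL22].

**Proposition 2.1.** *Let $Y/K$ be a K3 surface with good reduction.*

1. *The birational map between two smooth models of $Y$ is an isomorphism near the generic points of the special fibres, and it induces an isomorphism of these fibres. The two resulting identifications $\mathrm H^2(Y_0)\cong \mathrm H^2(Y)$ differ by an element of the Weyl group of $\operatorname{NS}(Y_0)$.*
2. *Let $h$ be an ample class on $Y$. Call a smooth model $h$-nef if $h$ is nef on its special fibre. Taking the ample cone of the special fibre gives a bijection from the $h$-nef models to the chambers whose closure contains $h$.*

In particular, $\omega(\mathcal Y)\subset\omega(Y)$ and $\operatorname{NS}(Y_0)\subset \mathrm H^2(Y)$ do not depend on the model $\mathcal Y$.

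**Theorem 2.2.** *Let $R=\mathcal O$. After a finite extension of $K$, the surface $X$ has a smooth model $\mathcal X$, and $\omega(\mathcal X)=I\,\omega(\mathcal A)$. The special fibre $X_0$ is $\operatorname{Kum}(A_0)$ if $A_0$ is not supersingular, and has Picard number 22 otherwise.*

*Proof in the non-supersingular case.* The special fibre of $\mathcal A/\iota$ is $A_0/\iota$ by [LS23, Proposition 5.6], whose proof does not use the characteristic of $K$. Its singularities are rational double points, of type $4\mathrm D_4$ or $2\mathrm D_8$ [Kat78]. By [Art74], there is a simultaneous minimal resolution $\mathcal X\to\mathcal A/\iota$ after a finite extension. The quotient map is étale at the generic point of $A_0$, so $\omega(\mathcal X)=\omega(\mathcal A)$. ∎

The supersingular case is proved in Section 3 for $\operatorname{char}K=0$, and in Section 5.1 for $\operatorname{char}K=2$.

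## 3. Geometry in the supersingular case

In this section $R=\mathcal O$ has characteristic 0 and $A_0$ is supersingular. We replace $K$ by finite extensions without comment. By [Mat23, Theorem 1.2], $X$ has a smooth model $\mathcal X$.

### 3.1. Rescaling the formal group

A *chart* consists of a two-dimensional commutative formal group law over $\mathcal O$, in coordinates $u,v$, and a non-zero $\lambda\in\mathcal O$ such that $\iota\equiv\mathrm{id}\bmod\lambda$. Put $\delta=(1-\iota^*)/\lambda$. Give $u,v$ the weights $m,1$, and consider the initial forms of $\delta u$ and $\delta v$ modulo $\mathfrak m$.

- The chart has *type 1* if, for $m=1$, these forms are independent linear combinations of $u^4$ and $v^4$.
- It has *type 3* if, for $m=3$, the first has weight 8 and involves $v^8$, and the second is $u^2$.

**Lemma 3.1.** *The formal group of $\mathcal A$ has a chart of type 1 or 3 with $\lambda=1$, in which $u,v$ are rational functions on $\mathcal A$.*

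*Proof.* The conditions concern finite jets on $A_0$, so it suffices to find formal coordinates there. The map $[2]^*$ takes every power series to a square. If these squares never have quadratic terms, then $A_0$ is a product of supersingular elliptic curves [Oor75], and product coordinates have type 1.

Otherwise, choose $v$ so that $[2]^*v=u^2$ with $u$ of order one. The Hasse–Witt operator is nilpotent, so $[2]^*u$ has no quadratic term and $u,v$ are coordinates. Since $[2]$ has degree 16, the restriction of $[2]^*u$ to $u=0$ has order 8. As $[2]^*u$ is a series in $u^2,v^2$, its initial form has weight 8 and involves $v^8$.

Now expand the identity $\mathrm{id}=\iota+[2]$ using the group law. The coefficient of $vv'$ in its $u$-component is zero, because it equals the coefficient of $v^2$ in $[2]^*u$. Hence $u-\iota^*u$ and $v-\iota^*v$ have the required initial forms. ∎

Given a chart of type 3, we first arrange that
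$$\text{the coefficients of $v^2$ and $v^4$ in $\delta v$ vanish.}\tag{3.1}$$
To do so, replace $u$ by $u+c_1v+c_2v^2$ with $c_1,c_2\in\mathfrak m$. Condition (3.1) becomes two equations in $c_1,c_2$. Modulo $\mathfrak m$, their initial forms for the weights $2,1$ are $c_1^2$ and $c_2^2$. They therefore define a non-zero finite flat quotient of $\mathcal O[[c_1,c_2]]$, and so have a solution.

For a chart of either type $m$, set
$$u=\eta^mU,\qquad v=\eta V,\qquad \lambda'=\eta^{m+2}\lambda,\qquad \delta'=(1-\iota^*)/\lambda'.$$
Here $\eta\in\mathfrak m$ has the largest valuation for which $\delta'U$ and $\delta'V$ have integral coefficients. Such an $\eta$ exists: the finitely many terms of lower weight than the initial forms have coefficients in $\mathfrak m$, and the linear coefficient $2/\lambda$ is non-zero. Note that
$$\lambda'\,dU\wedge dV=\eta\lambda\,du\wedge dv.\tag{3.2}$$

The operator $\delta'$ reduces to a derivation $\theta=P\partial_U+Q\partial_V$ of $k[U,V]$. The top-weight parts of $P,Q$ are the initial forms of the chart. By the choice of $\eta$, at least one term of lower weight also occurs. Let $c\in k$ be the residue of $2/\lambda'$, and put $x=U^2$, $y=V^2$.

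**Lemma 3.2.**

1. *We have $P=cU+\alpha(x,y)$ and $Q=cV+\beta(x,y)$ for polynomials $\alpha,\beta$.*
2. *The polydisc $|U|,|V|\le1$ is a subgroup containing $A[2]$. The common zeros of $P,Q$ are the reductions of the points of $A[2]$. They all have the same multiplicity $\mu$, which divides 16.*

*Proof.* From $\iota^2=1$ we get $\theta^2=c\theta$, and so $P(P_U+c)=QP_V$. The polynomials $P,Q$ are coprime, since their top-weight parts are. Thus $P$ divides $P_V$, which forces $P_V=0$ and $P_U=c$. The argument for $Q$ is the same.

The group law is clearly integral in $U,V$ when $m=1$. When $m=3$, only the term $\gamma vv'$ of its $u$-component needs checking. But $\gamma$ is the coefficient of $v^2$ in $\iota^*u$, so it is divisible by $\eta^6$, which is enough.

The scheme $\delta'U=\delta'V=0$ in the polydisc is finite flat of degree $(2m+2)(m+3)/m=16$. Its generic fibre is therefore all of $A[2]$. Reduction is a homomorphism, so its non-empty fibres on $A[2]$ have equal size. ∎

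### 3.2. The quotient of the polydisc

The element $z=cUV+\alpha V+\beta U$ is killed by $\theta$ and satisfies
$$z^2=f(x,y):=\alpha^2y+\beta^2x+c^2xy.\tag{3.3}$$

**Lemma 3.3.** *Either the surface (3.3) is birational to a K3 surface, or $m=1$ and the rescaled formal group, with $\lambda'$, has a chart of type 3.*

*Proof.* We have $f_x=Q^2$ and $f_y=P^2$. So the singular points are isolated, and at each of them the ideal $(f_x,f_y)$ has colength $\mu$.

Move a singular point to the origin and absorb the square monomials of $f$ into $z^2$. By [Lip69, §24], the point is a rational double point in each of the following cases:

- $f$ involves $xy$;
- the cubic part of $f$ is not a cube;
- the cubic part is $x^3$, and $f$ involves $xy^3$ or $y^5$.

In the remaining cases, either $f$ has order at least 4, or, after a linear change, it has weight at least 6 for the weights $2,1$. Then $\mu\geq9$. Hence a non-rational singularity forces $\mu=16$. In that case $c=0$ and the origin is the only singular point.

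*Suppose $m=3$.* By (3.1) we have $\beta=x$. Also $\alpha=\alpha_0(y)+(s+ty)x$ with $\deg\alpha_0=4$. Thus (3.3) is the Weierstrass equation
$$z^2=x^3+y(s+ty)^2x^2+c^2yx+y\alpha_0(y)^2.$$
Its completion over the $y$-line, with fundamental line bundle of degree 2, has trivial dualising sheaf and $h^1(\mathcal O)=0$. At infinity, with $\tau=1/y$, there is one singular point. Its cubic part is $x^3+t^2\tau x^2+\kappa\tau^3$ with $\kappa\neq0$, which is not a cube.

If $\mu=16$, then $\alpha_0$ is a multiple of $y^4$, and $s\neq0$ because some term of lower weight occurs. The cubic part at the origin is then $x^2(x+s^2y)$. So all singularities are rational double points, and the resolution is a K3 surface.

*Suppose $m=1$.* Write $\alpha=\alpha_1+\alpha_2$ and $\beta=\beta_1+\beta_2$ by degree, and complete (3.3) to a sextic double plane. The quintic part of $f$ has coprime partial derivatives $\beta_2^2,\alpha_2^2$, so the singularities at infinity are five nodes. We get a K3 surface unless the origin is non-rational, which we now assume.

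Then $c=0$, so $(\alpha_1,\beta_1)\neq0$, and $\alpha_1^2y+\beta_1^2x$ is a non-zero cube. After a linear change, $\alpha_1=0$ and $\beta_1$ is a non-zero multiple of $x$. If $\alpha$ involved $y^2$, we would have $\mu=8$. Hence $P$ is a non-zero multiple of $U^4$, and $Q$ involves $V^4$. Take new coordinates $u,v$ lifting $\sqrt Q,V$. For the weights $3,1$, the initial form of $U$ is a multiple of $v^2$. Since $\theta v=u^2$ and $\theta u$ is a non-zero multiple of $U^4$, this chart has type 3. ∎

Let $J(A)\subset\mathcal O$ be the ideal of the common zero scheme of the points of $A[2]$. Thus $I=J(A)+J(A^\vee)$.

**Proposition 3.4.** *The surface $X_0$ has Picard number 22. Write $\omega(\mathcal X)=\varepsilon\,\omega(\mathcal A)$. Then $J(A)\subset(\varepsilon)$. If the inclusion is strict, then all translations by $A[2]$ induce the identity on $X_0$.*

*Proof.* Starting from Lemma 3.1, rescale once or twice, until (3.3) is birational to a K3 surface. Let $w$ be the Gauss valuation of the last polydisc on $K(A)$, and let $w'$ be its restriction to $K(X)$.

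The residue field of $w$ is $k(U,V)$, and that of $w'$ is killed by $\theta$. The latter contains $x$, $y$ and $z$, which are the residues of
$$U\iota^*U,\qquad V\iota^*V,\qquad (UV+\iota^*(UV))/\lambda'.$$
It is therefore $k(x,y,z)$, of index 2 in $k(U,V)$. This field is not ruled. Exceptional divisorial valuations of a regular model have ruled residue fields [Abh56], so $w'$ is the valuation of $X_0$. In particular $X_0$ is unirational, and so has Picard number 22 [Shi74].

The valuation ring of $w$ is generated by $U$ over that of $w'$. The different is thus $(U-\iota^*U)=(\lambda')$. Hence a generator of $\omega(\mathcal X)$ pulls back to a $w$-unit times $\lambda'\,dU\wedge dV$. By (3.2), $\varepsilon$ is, up to a unit, the product of the one or two elements $\eta$ that we used.

Lemma 3.2 now gives $J(A)\subset(\varepsilon)$. Suppose that some point of $A[2]$ has non-zero reduction in the last polydisc. If $m=3$, its $V$-coordinate is a unit, because $Q(U,0)=U^2$. For either type, its original coordinates therefore generate $(\varepsilon)$. If there is no such point, all translations by $A[2]$ act trivially on $k(U,V)$. ∎

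### 3.3. The dual abelian surface

Embed a countable algebraically closed field of definition of $A$ in $\mathbb C$. In this subsection we use singular cohomology, and $T(-)$ denotes the transcendental lattice. Let $q\colon A\dashrightarrow X$ be the quotient map. Let $e_a$, for $a\in A[2]$, be the exceptional curves, and let $N$ be the saturation of their span in $\operatorname{NS}(X)$. We recall the following from [BHPV04, Chapter VIII].

- The dual $N^*$ consists of the vectors $\nu=\frac12\sum n_ae_a$ for which $a\mapsto n_a\bmod2$ is a polynomial function of degree at most 2. The lattice $N$ corresponds to degree at most 1.
- Let $[\nu]\in\bigwedge^2A[2]^*=\mathrm H^2(A,\mathbb F_2)$ be the polar form of this function. Then $\mathrm H^2(X,\mathbb Z)$ consists of the vectors $\frac12q_*t+\nu$ with $t\in \mathrm H^2(A,\mathbb Z)$ and $t\equiv[\nu]$.
- The map $q_*$ doubles the intersection form, and $T(X)=q_*T(A)$.

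A non-zero function of degree at most 2 on $\mathbb F_2^4$ is non-zero at four or more points, and at exactly four only if these form an affine plane. So every non-zero $\nu\in N^*$ has $\nu^2\le-2$. The roots of $N^*$ are the $\pm e_a$ and the sums $\frac12\sum\pm e_a$ over affine planes.

Put $\Lambda=\operatorname{NS}(X_0)$. Call a two-dimensional subspace $\Pi\subset A[2]$ *special* if $\frac12\sum_{a\in\Pi}e_a\in\Lambda$. Changing signs in this vector, or translating $\Pi$, changes it by an element of $N$.

**Lemma 3.5.** *If translation by $a\in A[2]$ induces the identity on $X_0$, then $a$ lies in the span $H$ of the special planes.*

*Proof.* By Proposition 2.1(1), the translation acts on $\Lambda$ as an element of the Weyl group. It fixes a class $h_0\in q_*\operatorname{NS}(A)$ of positive square. It is therefore a product of reflections in roots orthogonal to $h_0$.

The projection of such a root to $N_{\mathbb Q}$ lies in $N^*$. Since $h_0^\perp$ is negative definite, the root either lies in $N^*$ or is orthogonal to $N$. In both cases its reflection preserves the span of the $e_b$ with $b\in H$. As the translation sends $e_0$ to $e_a$, we get $a\in H$. ∎

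**Lemma 3.6.** *The ideal $(\varepsilon)$ is the same for $A$ and $A^\vee$. A plane $\Pi\subset A[2]$ is special if and only if its annihilator $\Pi^\perp\subset A^\vee[2]$ is special.*

*Proof.* Poincaré duality gives a Hodge isometry
$$\phi\colon \mathrm H^2(A,\mathbb Z)\longrightarrow \mathrm H^2(A,\mathbb Z)^*=\mathrm H^2(A^\vee,\mathbb Z).$$
Since the Picard numbers exceed 11, there is an isomorphism $X\cong\operatorname{Kum}(A^\vee)$ inducing $\pm\phi$ on transcendental lattices [Muk87, Proposition 6.2]. We may assume it is defined over $K$.

The de Rham realisation of $\phi$ is built from two perfect pairings over $\mathcal O$: the one between $\mathrm H^1_{\rm dR}(\mathcal A)$ and $\mathrm H^1_{\rm dR}(\mathcal A^\vee)$, and the one on $\mathrm H^2_{\rm dR}(\mathcal A)$. Their Tate twists cancel. So $\phi$ maps $\omega(\mathcal A)$ onto $\omega(\mathcal A^\vee)$, which proves the first assertion.

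Let $C=\{[\nu]:\nu\in N^*\cap\Lambda\}$. Such a $\nu$ pairs integrally with $\operatorname{NS}(X)$. Hence $[\nu]$ is orthogonal to $\operatorname{NS}(A)/2$, that is, it lies in $T(A)/2$. Now take $t\in T(A)$ and $\nu\in N^*$ with $t\equiv[\nu]$. The gluing isomorphism
$$T(X)^*/T(X)\cong \operatorname{NS}(X)^*/\operatorname{NS}(X)$$
sends $\frac12q_*t$ to $\nu$. Thus $C$, viewed in $\frac12T(X)/T(X)$, depends only on $X$ and $\Lambda$. It follows that $\phi$ identifies the groups $C$ of $A$ and $A^\vee$.

Finally, $\Pi$ is special exactly when the alternating form with radical $\Pi$ lies in $C$. Modulo 2, $\phi$ sends this form to the one with radical $\Pi^\perp$. ∎

*Proof of Theorem 2.2 for $\operatorname{char}K=0$.* Proposition 3.4 and Lemma 3.6 give $I\subset(\varepsilon)$.

The vectors attached to two special planes $\Pi,\Pi'$ have intersection number $-\frac12|\Pi\cap\Pi'|$, which must be an integer. So the special planes define pairwise meeting lines in $\mathbb P(A[2])$. Such lines are coplanar or concurrent. By Lemma 3.6, for at least one of $A$ and $A^\vee$ the special planes do not span the 2-torsion. For that surface, Lemma 3.5 and Proposition 3.4 give $J=(\varepsilon)$. ∎

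## 4. Smooth models over a normal base

### 4.1. Complete families of supersingular K3 surfaces

**Lemma 4.1.** *Let $C$ be a smooth projective curve over an algebraically closed field $\kappa$ of characteristic $p$. Let $\mathcal Y\to C$ be a smooth proper family of K3 surfaces whose geometric generic fibre has Picard number 22. Suppose that the Hodge bundle $\mathcal L$ has degree zero.*

*If $\mathcal Y$ is generically the pullback of a family $\mathcal Y'$ over a smooth curve $C'$ along a dominant map, then the Kodaira–Spencer map of $\mathcal Y'$ vanishes.*

*Proof.* After a finite cover of $C$, we may assume that the Néron–Severi group $L$ of the geometric generic fibre consists of line bundles on $\mathcal Y$. Let $\mathcal H$ be the second relative de Rham cohomology. Its Hodge filtration has graded pieces $\mathcal L,\mathcal G,\mathcal L^{-1}$. The graded pieces of its conjugate filtration are their Frobenius pullbacks, in reverse order.

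Write $d(-)\ge0$ for the largest degree of a subsheaf. Since $\deg\mathcal L=0$, the two filtrations give
$$p\,d(\mathcal G)\le d(\mathrm{Fr}^*\mathcal G)\le d(\mathcal H)\le d(\mathcal G).$$
So $d(\mathcal H)=0$. The image $\mathcal E$ of $c_1\colon L\otimes\mathcal O_C\to\mathcal H$ is globally generated. It is therefore a trivial bundle, and it is saturated in $\mathcal H$.

We claim that $\mathcal L\subset\mathcal E$. It suffices to check this at a geometric generic point $\operatorname{Spec}\Omega$. Let $K_{\rm dR}\subset K_{\rm H}\subset L\otimes\Omega$ be the kernels of the de Rham and Hodge Chern class maps. The Cartier operator fixes logarithmic forms, so $K_{\rm dR}\subset\mathrm{Fr}^*K_{\rm H}$. If the claim fails, then $K_{\rm dR}=K_{\rm H}$, and this space is Frobenius stable, hence defined over $\mathbb F_p$. It is non-zero because $22>20$. This contradicts the injectivity of $L/pL\to \mathrm H^2_{\rm dR}$ [Del81, Proposition 1.4].

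A line subbundle of degree zero in a trivial bundle is constant. So $\mathcal L$ is spanned by a $\kappa$-linear combination of Chern classes. The Picard scheme is unramified, so these classes are defined on an étale cover of a dense open subset of $C'$. There the same combination spans the Hodge bundle and is horizontal for the Gauss–Manin connection. This proves the lemma. ∎

### 4.2. Construction of the models

In this subsection $R$ is strictly henselian. We assume Theorem 2.2 for rings of the same characteristic as $F$.

Fix an ample class $h$ on $X$. Let $\mathcal M$ be the stack over $R$ of K3 surfaces with a big and nef class of square $h^2$. It is a Deligne–Mumford stack of finite type, though not separated; see [Mau14, §2]. We allow non-primitive classes. The construction, from Hilbert schemes of surfaces with rational double points and Artin's resolution functor [Art74], is unchanged. An $h$-nef model is an extension of the point $(X,h)\in\mathcal M(F)$.

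**Lemma 4.2.** *Two $h$-nef models over $R$ whose closed fibres have the same ample classes in $\mathrm H^2(X)$ are isomorphic as models.*

*Proof.* Their Isom space in $\mathcal M$ is unramified over $R$. By Proposition 2.1(2), the identity of $X$ extends to a point of this space with values in a test ring $\mathcal O$. Since $R$ is strictly henselian, the henselian local ring at the image of the closed point is a quotient of $R$. It maps to $\mathcal O$, so it equals $R$. ∎

**Proposition 4.3.** *Suppose that $I$ is principal. There is a finite Galois extension $F'/F$ with the following property, where $R'$ is the normalisation of $R$ in $F'$: every $h$-nef model over a test ring for $R'$ is pulled back from $R'$. In particular, $X$ has good reduction over $R'$.*

*If $\Gamma$ acts trivially on $\mathrm H^2(X)$, these models descend to $R$.*

*Proof.* Choose an étale surjection $M\to\mathcal M$ with $M$ affine of finite type over $R$. Its fibre over $(X,h)$ is a finite étale $F$-scheme. Let $F'$ be a Galois extension splitting this scheme, and let $x_1,\dots,x_n$ be its $F'$-points. Let $Z_i\subset M_{R'}$ be the closure of $x_i$. It is affine and birational over $R'$.

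An $h$-nef model over a test ring $\mathcal O$ for $R'$ lifts to $M(\mathcal O)$, and so comes from some $Z_i(\mathcal O)$. We will show that the closed fibre of each $Z_i$ is finite. By Zariski's main theorem, each $Z_i$ with non-empty closed fibre is then $\operatorname{Spec}R'$, which gives the first assertion.

Let $\varepsilon$ generate $I$, and let $\sigma$ be $\varepsilon$ times a generator of $\omega(\mathcal A)$. Choose a normal projective $R'$-scheme $S'$, with function field $F'(\varepsilon)$, that dominates a projective closure of each $Z_i$. The inverse image $S_i'$ of $Z_i$ carries a smooth model $\mathcal X_i$ of $X$. Every point of the closed fibre of $S'$ is the centre of a test ring. So Theorem 2.2 and Proposition 2.1 show that the $S_i'$ cover this fibre. By the same results and normality, $\sigma$ generates the Hodge bundle of $\mathcal X_i$ at each point of the closed fibre of $S_i'$.

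Suppose that the closed fibre of $Z_1$, say, has positive dimension. Then there is a smooth projective curve $C/\bar k$ mapping to the closed fibre of $S'$, meeting $S_1'$, whose induced rational map to $M_{\bar k}$ is non-constant. Let $s\in S'$ be the image of its generic point, and take a test ring centred at $s$.

If $A_0$ is not supersingular, the geometric fibre of $\mathcal X_1$ at $s$ is a base change of $\operatorname{Kum}(A_0)$. This surface and all its line bundles are defined over $\bar k$. So the map to $M_{\bar k}$ is constant, a contradiction.

If $A_0$ is supersingular, consider the $\mathcal X_i$ with $s\in S_i'$. Proposition 2.1(1) gives isomorphisms between their geometric fibres at $s$, and these respect $\sigma$. After a finite cover of $C$, they are defined over a dense open subset of $C$. At each of the finitely many remaining points, choose one $\mathcal X_i$ defined there. Gluing gives a smooth proper family over $C$ whose Hodge bundle is trivialised by $\sigma$. Its geometric generic fibre has Picard number 22. Now apply Lemma 4.1, taking for $C'$ the smooth locus of the image curve in $M_{\bar k}$. The Kodaira–Spencer map of $C'$ is injective because $M\to\mathcal M$ is étale. This is again a contradiction.

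Finally, suppose that $\Gamma$ acts trivially on $\mathrm H^2(X)$. Let $x_i\in M(R')$ give the model $\mathcal X_i$, and let $\gamma\in\operatorname{Gal}(F'/F)$. By Lemma 4.2, the descent isomorphism of $X_{F'}$ extends to $\gamma^*\mathcal X_i\cong\mathcal X_i$. Since $\gamma$ acts trivially on the residue field, this induces an automorphism of the closed fibre. It acts trivially on $\mathrm H^2$, so it is the identity by [Keu16, Theorem 1.4]. Thus $x_i$ and $\gamma x_i$ are sections of the étale $R'$-space $M\times_{\mathcal M}\operatorname{Spec}R'$ that agree at the closed point. They are therefore equal. So $x_i$ is $F$-rational, and it lies in $M(R)$ because $R'\cap F=R$. ∎

## 5. Good reduction criterion

We have $\mathrm H^2(X)_{\mathbb Q}=\mathrm H^2(A)_{\mathbb Q}\oplus\mathbb Q_\ell^E$, where $E$ is the set of sixteen geometric exceptional curves. In characteristic 0, $E=A[2](\bar F)$. In characteristic 2, apply [LS23, Propositions 2.1 and 3.1] over the perfect closure of $F$. They show that $E=A^\vee[2](\bar F)\times A[2](\bar F)$ if $A$ is ordinary, and that $\Gamma$ acts trivially on $E$ if $A$ has 2-rank one. In every case, $\mathrm H^2(X)$ is unramified if and only if $B[2](\bar F)$ is.

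### 5.1. Models over finite extensions

*Proof of Theorem 1, assuming Theorem 2.2 in the characteristic of $F$.* Let $\mathcal X/R$ be a smooth model, and write $\omega(\mathcal X)=\varepsilon\,\omega(\mathcal A)$ with $\varepsilon\in F^\times$. Let $R'$ be the normalisation of $R$ in the field of definition of the points of $B[2](\bar F)$, and regard $I$ as an ideal of $R'$. By Theorem 2.2, the fractional ideal $\varepsilon^{-1}I$ generates the unit ideal in every discrete valuation ring dominating $R'$. It is therefore contained in $R'$, and it is not contained in the maximal ideal. This proves (3) and the necessity in (1).

The necessity in (2) now follows from smooth and proper base change. Both sufficiency statements follow from Proposition 4.3 applied to the strict henselisation $R^{\rm sh}$, since models are of finite presentation. ∎

Theorem 1 is now proved in characteristic 0. We use it to obtain the remaining case of Theorem 2.2, and hence Theorem 1 in characteristic 2.

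*Proof of Theorem 2.2 for $\operatorname{char}K=2$.* Choose a polarisation of $\mathcal A/\mathcal O$. Every irreducible component of the deformation space of the polarised surface $A_0$ over $W(k)$ has generic characteristic 0 [NO80]. Take a component containing the image of $\operatorname{Spec}\mathcal O$. Normalise it in the field of 2-torsion points, and let $T$ be the normalised blowup of the resulting ideal $I$. After a finite extension of $K$, the map from $\operatorname{Spec}\mathcal O$ lifts to $T$.

Let $R_1$ be the strict henselisation of $T$ at the image of the closed point. By Theorem 1 in characteristic 0, the Kummer surface of the universal abelian surface has a smooth model $\mathcal X_1/R_1$, with $\omega(\mathcal X_1)=I\,\omega(\mathcal A_{R_1})$.

Let $s\in\operatorname{Spec}R_1$ be the image of $\operatorname{Spec}K$. The abelian surface at $s$ is not supersingular. Apply Proposition 2.1 and the non-supersingular case of Theorem 2.2 to a discrete valuation ring centred at $s$. This identifies the geometric fibre of $\mathcal X_1$ at $s$ with the Kummer surface of $\mathcal A_s$, compatibly with 2-forms. So, after a further finite extension, $\mathcal X_1\otimes\mathcal O$ is a smooth model of $X$.

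By flatness, the 2-torsion sections over $R_1$ specialise onto all of $B[2](\bar K)$. The formula for $\omega$ therefore pulls back to the required one. The closed fibre has Picard number 22, by Theorem 2.2 for a test ring of $R_1$. ∎

### 5.2. The remaining proofs

Suppose that $X$ has good reduction over $R^{\rm sh}$. Proposition 2.1, applied to a test ring, shows that $\Lambda$ is independent of the model. It is therefore $\Gamma$-stable. The action of $\Gamma$ fixes an ample class, so it factors through a finite group.

*Proof of Theorem 2.* A root has trace zero exactly when it is orthogonal to $\Lambda^\Gamma$. If there is a smooth model over $R$, an ample class on its closed fibre is invariant and is orthogonal to no root. Together with Theorem 1, this proves necessity.

Conversely, let $h$ be an ample class on $X$. If no root is orthogonal to $\Lambda^\Gamma$, then a general point of $\Lambda^\Gamma_{\mathbb R}$ near $h$ lies in a chamber. This chamber is $\Gamma$-stable, and its closure contains $h$. By Propositions 2.1(2) and 4.3, it is the ample cone of the closed fibre of an $h$-nef model over $R^{\rm sh}$. By Lemma 4.2, the Galois descent datum of $X$ extends to this model. Étale descent is effective for algebraic spaces, so we obtain an $h$-nef model over $R$. ∎

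*Proof of Theorem 3.* Here $I$ is the unit ideal. Let $h_0$ be the pullback to $X$ of an ample class on $A/\iota$. Roots of trace zero are orthogonal to $h_0$.

The simultaneous resolution in Section 2 shows that the roots orthogonal to $h_0$ form a system of type $4\mathrm D_4$ or $2\mathrm D_8$. There is one component for each point of $A_0[2](\bar k)$. It is rationally spanned by the curves of $E$ lying over the points of $A[2](\bar F)$ with that reduction.

(1) In characteristic 2, reduction is bijective on 2-torsion points. So the splitting is automatic and $B[2](\bar F)$ is unramified. Moreover $E$ is a $\Gamma$-stable basis of the root system, so no root has trace zero.

Now let $\operatorname{char}F=0$. A splitting makes $A[2]$ unramified, because $\mathcal A[2]^\circ$ becomes $\mu_2^2$ over $R^{\rm sh}$. The roots other than the $\pm e_a$ are the sums $\frac12\sum\pm e_a$ over fibres of the reduction map. On a given fibre, some choice of signs has trace zero exactly when all orbits of the stabiliser of that fibre have even size. For a set of four elements, this means that there is no fixed point. The root condition therefore says that reduction has a $\Gamma$-equivariant set-theoretic section $s$.

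Given such an $s$, let $t$ be the sum of its values at the three non-zero points. Then $t$ is invariant and reduces to zero. Sending $0$ to $0$, and $a$ to $s(a)+t$ for $a\neq0$, gives an equivariant additive section.

(2) If $\Gamma$ acts trivially on $B[2](\bar F)$, then it acts trivially on $E$, and Theorem 2 applies.

Conversely, suppose that $X$ has good reduction. Then $\Gamma$ preserves each $\mathrm D_8$ and a set of positive roots in it, so it acts by diagram automorphisms. Each $\gamma\in\Gamma$ thus has at least seven orbits on each of the two sets of eight curves.

In characteristic 0, $\gamma$ acts on each set as an affine map of $\mathbb F_2^3$ with at least six fixed points. It is therefore the identity. In characteristic 2 there is nothing to prove unless $A$ is ordinary. Then each set is the product of $A^\vee[2](\bar F)$ with a two-element subset of $A[2](\bar F)$. A non-trivial action on either factor would give at most six orbits.

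It remains to prove projectivity. All roots orthogonal to $h_0$ lie in $\operatorname{NS}(X_{\bar F})_{\mathbb Q}$. If none has trace zero, a general invariant ample rational class $h$ near $h_0$ is orthogonal to no root of $\Lambda$. After clearing denominators, $h$ is ample on the closed fibre of the $h$-nef model constructed in the proof of Theorem 2. That model is therefore projective. ∎

*Proof of Corollary 4.* Away from residue characteristic 2, the usual construction gives a smooth model. At the other points of $T$, apply Theorem 1(2). Over a normal henselian local ring, a finitely generated ideal that becomes principal in $R^+$ is already principal, since it is then generated by one of its given generators. The first assertion is now the universal property of the blowup.

Suppose that $D$ is empty. Take an ample class $h=nh_0-\sum_{e\in E}a_ee$. Choose the $a_e$ so that $h$ is orthogonal to none of the finitely many roots of the dual of the lattice spanned by $E$. The Hodge index theorem bounds $|r\cdot e|/|r\cdot h_0|$ uniformly for roots $r$ with $r\cdot h_0\neq0$. So for large $n$, the class $h$ is orthogonal to no root in any fibre. The local $h$-nef models are then polarised by $h$, and they glue by Lemma 4.2. ∎

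**Remark 5.1.** Suppose that $I$ is principal and that $\Gamma$ acts trivially on $B[6](\bar F)$. Then $\Gamma$ acts trivially on $E$ and on $\mathrm H^2(A_{\bar F},\mu_3)$. A root of unity that is an eigenvalue of a 3-adic matrix congruent to the identity modulo 3 equals 1. Hence the finite action on $\Lambda$ is trivial, and $X$ has good reduction over $R$.

**Example 5.2.** Let $R$ be the universal deformation ring of a supersingular elliptic curve over $\bar{\mathbb F}_2$ together with a Drinfeld basis $a,b$ of its 2-torsion. Let $\mathcal E/R$ be the universal curve. The ring $R$ is regular of dimension two, and the formal coordinates of $a$ and $b$ generate its maximal ideal [KM85, Chapter 5].

For $\mathcal A=\mathcal E\times\mathcal E$, the scheme $D$ is therefore the reduced closed point. By Corollary 4, $X$ has a smooth projective model over the punctured spectrum of $R$. By Theorem 1, it has no smooth model over $R$, nor over the normalisation of $R$ in any finite extension of $F$. Blowing up the closed point once produces smooth models étale locally everywhere.
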